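# Integrating degree-preserving variations by ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Citti, Giovannardi and Ritoré [CGR] concerns a submanifold of a graded manifold near a strongly regular point. It says that every compactly supported vector field that preserves the degree to first order is the velocity of a degree-preserving variation. We give a short proof using only linear algebra, ordinary differential equations and the finite-dimensional implicit function theorem. The key observation is that strong regularity confines the constraints to one row or one column of a matrix. We also show that the original argument, set in Banach spaces, loses a derivative.

## 1. Introduction

### The theorem

All objects are $C^\infty$, and a dot denotes $\partial/\partial t$.

Let $N$ be an equiregular graded $n$-manifold. That is, $N$ carries a flag of subbundles $\mathcal H^1\subset\mathcal H^2\subset\cdots$ ending in $TN$, with $[\mathcal H^i,\mathcal H^j]\subset\mathcal H^{i+j}$. A local frame $X_1,\dots,X_n$ is *adapted*, with weights $w_1,\dots,w_n$, if each $\mathcal H^k$ is spanned by the $X_j$ with $w_j\le k$. Let $\theta^1,\dots,\theta^n$ be the dual coframe. For $J\subset\{1,\dots,n\}$ put
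$$\theta^J=\bigwedge_{j\in J}\theta^j,\qquad w(J)=\sum_{j\in J}w_j .$$

Let $\Phi:\bar M\to N$ be an immersion of an $m$-manifold. Its *degree* $d$ is the largest $w(J)$ such that $|J|=m$ and $\Phi^*\theta^J\neq0$ somewhere. Call an $m$-element set $J$ *heavy* if $w(J)>d$. Let $\ell$ be the number of heavy sets, and let
$$\omega=(\theta^J)_{J\text{ heavy}},$$
an $\mathbb R^\ell$-valued $m$-form. An immersion $u$ has degree at most $d$ exactly when $u^*\omega=0$.

For a vector field $V$ along $\Phi$, put
$$LV=\frac{d}{dt}\Big|_{t=0}u_t^*\omega,\qquad\text{where } u_0=\Phi,\ \dot u_0=V .$$
A compactly supported $V$ is *admissible* if $LV=0$. This is the system (5.3) of [CGR]. It is *integrable* if $V=\dot\Gamma_0$ for a smooth family of immersions $\Gamma_t$ of degree $d$, with $\Gamma_0=\Phi$ and $\Gamma_t=\Phi$ outside a fixed compact set.

In [CGR, (6.9)] the components of $V$ in an adapted frame are split into two groups. The components $G$ of low weight enter $LV$ without derivatives, and $F$ denotes the others. In a tangent frame $(E_j)$,
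$$LV=\sum_j C_jE_j(F)+BF+AG .$$
The immersion is *strongly regular* at $\bar p$ if $A(\bar p)$ has rank $\ell$ [CGR, Definition 7.1].

**Theorem** ([CGR, Theorem 7.2]). *If $\Phi$ is strongly regular at $\bar p$, then $\bar p$ has a neighbourhood $W$ such that every admissible vector field with compact support in $W$ is integrable.*

Choosing $\ell$ independent columns of $A(\bar p)$ gives the only consequence of strong regularity that we use:

> **(R)** Near $\bar p$ there are vector fields $Y_1,\dots,Y_\ell$ along $\Phi$ such that $LY_1,\dots,LY_\ell$ are pointwise independent and $L(fY_h)=f\,LY_h$ for every function $f$.

A change of adapted frame multiplies $\omega$ by an invertible matrix of functions. Since $\Phi^*\omega=0$, it multiplies $L$ by the same matrix. So admissibility and (R) do not depend on the frame.

### Earlier work

The only argument I know for the general theorem is the one in [CGR]. It applies the implicit function theorem in a product of spaces of $C^r$ and $C^{r-1}$ vector fields.

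For curves, integrability is due to Hsu [H], under a weaker hypothesis; see also [CGR2]. Giovannardi [Gi] extended Hsu's method to a class of ruled submanifolds, using Banach spaces and extra assumptions on the grading. He also observed that multi-indices with two non-tangent entries drop out of the linearized system [Gi, §3]. Gromov's related theorem on regular horizontal immersions rests on Nash's implicit function theorem [Gro, P].

### What is new

The new step is Lemma 1, a short counting argument that leaves only two possible patterns of constraints. Each pattern is then solved by one ordinary differential equation. For the first we use the endpoint map and controllability Gramian of classical control theory, working along rulings as in [Gi]. For the second we use Moser's method [M], as in the usual proof of Gray's stability theorem [Gra].

Both arguments are given in full. The proof needs no function spaces, no estimates, no metric and no result of [CGR]. It yields a $C^\infty$ variation directly, and it allows the pointwise degree at $\bar p$ to be less than $d$.

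The proof occupies §§2–4. In §5 we show that the construction in [CGR] can fail to give a smooth variation, so the present proof also closes a gap.

## 2. One row or one column

Identify a small neighbourhood of $\bar p$ with its image $M\subset N$, and put $p=\Phi(\bar p)$. Write $|_M$ for pull-back to $M$. Then $LV=(\mathcal L_V\omega)|_M$ for any extension of $V$.

Take a basis of $T_pM$ adapted to the flag $T_pM\cap\mathcal H^k_p$, and complete it to an adapted frame. Then $T_pM$ is spanned by the $X_i(p)$ with $i$ in some $m$-element set $I$, and $w(I)\le d$. For $i\in I$ and $a\notin I$, write $I-i+a$ for the set obtained by exchanging $i$ for $a$. Let $P$ be the set of pairs $(i,a)$ for which $I-i+a$ is heavy.

**Lemma 1.** *Every heavy set is of the form $I-i+a$. Moreover, either $P=\{i\}\times S$ (a row) or $P=S\times\{a\}$ (a column), for some set $S$.*

*Proof.* Suppose a heavy set $J$ has two elements outside $I$. Each term in the Leibniz expansion of $\mathcal L_V\theta^J$ then keeps a factor $\theta^a$ with $a\notin I$, and this factor vanishes on $T_pM$. So the $J$-component of $LV(p)$ is zero for every $V$, contrary to (R). As $I$ is not heavy, the first claim follows.

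Suppose $(i,a),(j,b)\in P$ with $i\ne j$ and $a\ne b$. Then
$$w(I-i-j+a+b)=w(I-i+a)+w(I-j+b)-w(I)>d,$$
contrary to the first claim. So any two elements of $P$ share a coordinate, and $P$ lies in a row or a column. ∎

We next put $L$ in a convenient form. After shrinking $M$, the $\theta^k|_M$ with $k\in I$ form a coframe of $M$. Let $(E_k)_{k\in I}$ be the dual frame. For $(i,a)\in P$, the equation $\theta^{I-i+a}|_M=0$ says that $\theta^a(E_i)=0$. Extend the functions $\theta^a(E_k)$ off $M$ and put
$$\lambda^a=\theta^a-\sum_{k\in I,\ (k,a)\notin P}\theta^a(E_k)\,\theta^k .$$
Then $\lambda^a|_M=0$, and the components of $\omega$ are $\pm\lambda^a\wedge\theta^{I-i}$ for $(i,a)\in P$. Evaluated on the frame $(E_k)$, the components of $LV$ are therefore, up to sign,
$$(\mathcal L_V\lambda^a)(E_i)=E_i\big(\lambda^a(V)\big)+d\lambda^a(V,E_i),\qquad (i,a)\in P. \tag{1}$$
In particular, the identity $L(fY_h)=f\,LY_h$ gives
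$$\lambda^a(Y_h)=0\quad\text{for every $a$ occurring in $P$.} \tag{2}$$

We shall work in coordinates $(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$ centred at $p$, with $M=\{y=0\}$. We write $x$ for $(x,0)$, regard tangent vectors as elements of $\mathbb R^n$, and mark $y$-components by a superscript. Take $W=(-\delta,\delta)^m$ so small that the coordinates, frames and fields $Y_h$ are defined, with the stated properties, near $\overline W$. Let $V$ be admissible with compact support in $W$.

**Lemma 2.** *The field $V$ is integrable if there is a smooth family of maps $u_t:\overline W\to N$ such that*
$$u_0(x)=x,\qquad u_t^*\omega=0,\qquad \dot u_0^{\,y}=V^y,\qquad u_t^y=0\ \text{ outside a fixed compact set } C\subset W. \tag{3}$$

*Proof.* Take $\kappa\in C_c^\infty(W)$ equal to $1$ near $C$, and put $v_t=x+\kappa\,(u_t-x)$. Near $C$ we have $v_t=u_t$, and outside $C$ the map $v_t$ takes values in $M$. Hence $v_t^*\omega=0$.

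The field $T=V-\dot v_0$ is tangent to $M$ and has compact support in $W$. Put $\Gamma_t(x)=v_t(x+tT(x))$ on $W$, and $\Gamma_t=\Phi$ elsewhere. Then $\dot\Gamma_0=V$, and for small $t$ the map $\Gamma_t$ is an immersion of degree at most $d$. Its degree is exactly $d$, because an inequality $\Phi^*\theta^J\ne0$ at a point, with $w(J)=d$, persists for small $t$. ∎

If $\ell=0$, then $u_t=x+tV$ satisfies (3). It remains to construct $u_t$ when $P$ is a nonempty row or column.

## 3. A row: shooting along the rulings

Let $P=\{i\}\times S$ and $\lambda=(\lambda^a)_{a\in S}$. Let $D\subset TN$ be the common kernel of the independent forms $\lambda^a$ ($a\in S$) and $\theta^k$ ($k\in I-i$). Contracting $\omega$ with a vector of $D$ gives zero. Along $M$ we have $E_i\in D$ and
$$\ker\lambda=D\oplus\operatorname{span}\{E_k:k\in I-i\}=D+TM. \tag{4}$$

Extend $E_i$ to a section $e$ of $D$. Since $e$ is tangent to $M$, the flow-box theorem lets us choose the coordinates so that $x=(s,\eta)\in\mathbb R\times\mathbb R^{m-1}$ and $e=\partial/\partial s$. A prime denotes the $s$-derivative. Since $\lambda(e)=0$ identically, (1) becomes
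$$LU=\lambda([e,U])=\lambda(U') \tag{5}$$
for every vector field $U$ along $M$.

Let $Z$ be a matrix whose columns form a frame of $D$, and let $Q=Z^y$ along $M$. By (4) and (5), the admissible field $V$ has $V'=Zc$ modulo $\operatorname{span}\{E_k:k\in I-i\}$, for a unique smooth vector-valued function $c$. Thus
$$(V^y)'=Qc,\qquad \operatorname{supp}c\subset\operatorname{supp}V .$$

Fix $\chi\in C_c^\infty(-\delta,\delta)$ with $\chi\ge0$ and $\chi(0)>0$. We claim that the matrix
$$\mathcal G(\eta)=\int_{-\delta}^{\delta}\chi(s)\,(QQ^{\mathsf T})(s,\eta)\,ds$$
is invertible. Suppose $\mu^{\mathsf T}\mathcal G(\eta)\mu=0$. Then at the points $(s,\eta)$ with $s$ near $0$, the constant covector $\mu\cdot dy$ annihilates $D+TM=\ker\lambda$. By (2) it annihilates each $Y_h$ there, and hence each $Y_h'$. By (5) and (R), the $Y_h'$ span a complement of $\ker\lambda$. So $\mu=0$, which proves the claim.

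For small $(t,\mu)\in\mathbb R\times\mathbb R^{n-m}$, let $u(s,\eta)$ be the solution on $-\delta\le s\le\delta$ of
$$u'=e+Z(u)\big(t\,c(s,\eta)+\chi(s)\,Q(s,\eta)^{\mathsf T}\mu\big),\qquad u(-\delta,\eta)=(-\delta,\eta,0). \tag{6}$$
Since $u'\in D$, the top-degree form $u^*\omega$ vanishes. At $(t,\mu)=(0,0)$ the solution is $u(x)=x$. Differentiating (6) there and integrating in $s$ gives
$$\partial_tu^y=V^y,\qquad \partial_\mu u^y(\delta,\eta)=\mathcal G(\eta).$$

By the implicit function theorem and the compactness of $[-\delta,\delta]^{m-1}$, the equation $u^y(\delta,\eta)=0$ has a unique small solution $\mu=\mu(t,\eta)$ for small $t$. This solution is smooth, and
$$\mu(0,\eta)=0,\qquad \dot\mu(0,\eta)=-\mathcal G(\eta)^{-1}V^y(\delta,\eta)=0 .$$
Let $u_t$ solve (6) with this $\mu$. We still have $u_t'\in D$, so $u_t^*\omega=0$. Also $u_0(x)=x$ and $\dot u_0^{\,y}=V^y$.

Finally we check the support. For $s$ near $\pm\delta$, equation (6) reads $u'=e$, so $u_t^y$ equals its boundary value $0$. For $\eta$ outside the projection of $\operatorname{supp}V$ we have $c(\cdot,\eta)=0$, so uniqueness gives $\mu(t,\eta)=0$ and $u_t(x)=x$. This proves (3).

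## 4. A column: Gray's argument

Let $P=S\times\{a\}$, $\lambda=\lambda^a$ and $K=I\setminus S$. By (R), (1) and (2), we may replace the $Y_h$ by linear combinations $Y_j$, indexed by $j\in S$, such that
$$\lambda(Y_j)=0,\qquad d\lambda(Y_j,E_i)=\delta_{ij}\qquad(i,j\in S).$$
Near $\overline W\times\{0\}$ in $M\times\mathbb R^I\times\mathbb R$, with coordinates $(x,g,z)$, define a map to $N$ and a $1$-form by
$$\Psi_t(x,g,z)=x+tV(x)+\sum_{j\in S}g_jY_j(x)+zX_a(x),\qquad \alpha_t=\Psi_t^*\lambda+\sum_{k\in K}g_k\,\Psi_t^*\theta^k .$$

At points with $g=z=0$ we have $\alpha_0=dz$ and, for $i,j\in I$,
$$d\alpha_0(E_j,E_i)=0,\qquad d\alpha_0(\partial_{g_j},E_i)=\begin{cases}d\lambda(Y_j,E_i),&j\in S,\\ \delta_{ij},&j\in K.\end{cases} \tag{7}$$
The last $m\times m$ matrix is block triangular with identity diagonal blocks. So $d\alpha_0$ is nondegenerate on $\ker\alpha_0$ at these points. By compactness, $d\alpha_t$ is nondegenerate on $\ker\alpha_t$ near $\overline W\times\{0\}$ for small $t$.

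There is therefore a unique smooth vector field $\xi_t\in\ker\alpha_t$ such that
$$\dot\alpha_t+\iota_{\xi_t}d\alpha_t=f_t\,\alpha_t \tag{8}$$
for some function $f_t$. For $x\in\overline W$ and small $t$, solve
$$\dot\phi_t(x)=\xi_t(\phi_t(x)),\qquad\phi_0(x)=(x,0,0),$$
and put $u_t=\Psi_t\circ\phi_t$. Clearly $u_0(x)=x$. We check the rest of (3).

*The constraint.* By Cartan's formula and (8),
$$\tfrac{d}{dt}\,\phi_t^*\alpha_t=(f_t\circ\phi_t)\,\phi_t^*\alpha_t .$$
Since $\phi_0^*\alpha_0=\lambda|_M=0$, we get $\phi_t^*\alpha_t=0$. So $u_t^*\lambda$ is a combination of the $u_t^*\theta^k$ with $k\in K$. Each component $\pm\lambda\wedge\theta^{I-i}$ of $\omega$, where $i\in S$, has all these $\theta^k$ as factors. Hence $u_t^*\omega=0$.

*The velocity.* At $(x,0,0)$ we have $dz(\xi_0)=0$. For $i\in S$, equations (7), (8) and (1) give
$$dg_i(\xi_0)=d\alpha_0(\xi_0,E_i)=-\dot\alpha_0(E_i)=-(\mathcal L_V\lambda)(E_i)=0 .$$
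So $\dot u_0-V=d\Psi_0(\xi_0)$ is tangent to $M$.

*The support.* Where $x\notin\operatorname{supp}V$ we have $\dot\alpha_t=0$. There $\xi_t=0$, and so $u_t(x)=x$.

This proves (3) and completes the proof of the theorem. ∎

## 5. Comparison with the original argument

Nothing in this section is used above.

### The loss of a derivative

The argument of [CGR] looks for a variation $\exp_\Phi(tV+Y(t))$, with $Y(t)$ in the span of the $Y_h$. It takes the components $F$ in $C^r$ and the components $G$ in $C^{r-1}$, and treats the constraint as a map into $C^{r-1}$. However, derivatives of $G$ are absent only from the *linearized* constraint.

For example, take $\mathbb R^3$ with the Euclidean metric, the contact distribution $\mathcal H^1=\ker\theta$ with $\theta=dz-y\,dx-y\,dy$, and $\Phi(x)=(x,0,0)$. Use an orthonormal adapted frame equal to $\partial_x,\partial_y,\partial_z$ along $\Phi$. For $u(x)=(x,g(x),f(x))$,
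$$u^*\theta=(f'-g-gg')\,dx .$$
The linearization is $f'-g$, so $\Phi$ is strongly regular, with $Y_1=\partial_y$. But $gg'$ need not lie in $C^{r-1}$ when $g$ does.

A stronger implicit function theorem would not repair this, since a smooth variation of the proposed form need not exist. Let $\chi$ be an even cutoff with arbitrarily small support, with $0\le\chi\le1$ and $\chi=1$ near $0$. Let $f$ be the compactly supported function with $f'=-x\chi$. Then $V=f'\partial_y+f\partial_z$ is admissible. The proposed variation is $(x,g_t(x),tf(x))$, where $g_t$ has compact support, $g_0=0$, and
$$g_t+g_tg_t'=-tx\chi . \tag{9}$$

Suppose this family is smooth. Take $t=\nu(1-\nu)$ with $\nu>0$ small and irrational, and write $g=g_t$. Since $g'(0)$ is small, (9) and its derivative at $0$ give $g(0)=0$ and $g'(0)=-\nu$. Let $(x_0,0)$ be the maximal interval ending at $0$ on which $g>0$. It is bounded because $g$ has compact support. On it, $h=g+\nu x$ satisfies
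$$gh'+(1-\nu)h=tx(1-\chi)\le0,\qquad h(x_0)=\nu x_0<0 .$$
An integrating factor shows that $h<0$ on $(x_0,0)$. Since $\chi=1$ near $0$,
$$\frac{xh'}{h}=-\frac{(1-\nu)x}{g}\longrightarrow\frac{1-\nu}{\nu}\qquad(x\to0^-).$$
So $\log|h|/\log|x|$ tends to an irrational number. For a smooth function this limit is an integer or $+\infty$, a contradiction.

### The scope of the theorem

Both patterns of Lemma 1 occur. Strongly regular curves and the Engel surfaces of [CGR, Example 7.5] give rows. For a column with $\ell=m$, take the zero section of $J^1(\mathbb R^m,\mathbb R)$, with $\mathcal H^1$ spanned by the $\partial_{p_j}$, $\mathcal H^2=\ker(dz-\sum p_j\,dx_j)$ and $\mathcal H^3=TN$.

As in [CGR, Definition 7.1 and Example 7.8], the number $\ell$ counts all heavy sets. With this definition, strong regularity does not include all of Gromov's regular horizontal immersions, contrary to [CGR, Remark 7.6]. A Legendrian surface in the five-dimensional Heisenberg group is regular in Gromov's sense. It has a heavy set disjoint from $I$, so by Lemma 1 it is not strongly regular. Gromov's theorem is thus a separate statement, and we make no claim about it.
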